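\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\V}{\mathcal V}
\newcommand{\ff}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thrm}{Theorem}
\renewcommand\thethrm{\Alph{thrm}}

\title{Exact intersection theorems for $\{0,\pm1\}$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two analogues of the Erd\H os--Ko--Rado theorem for $\{0,\pm1\}$-vectors.

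First, we determine for all $n,s,t$ the largest size of a family of vectors of length $n$, with $s$ coordinates $+1$ and $t\le s$ coordinates $-1$, that avoids the scalar product $-2t$. This solves a problem of Frankl and Kupavskii, who settled the case $t=1$. The answer has a single phase transition, at $n=s(s+t-1)/t$.

Second, we consider families of vectors with $k$ nonzero coordinates and all scalar products at least $l$. Frankl and Kupavskii found their maximum size for $n$ exponentially large in $k$, except that for odd negative $l$ they only reduced the question to the first problem. We give an explicit answer for every $l$ and all $n\ge 10k^2$. The quadratic order of this bound is best possible.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$, and ${[n]\choose k}$ for the family of $k$-element subsets of $[n]$. A family of sets is \textit{intersecting} if no two of its members are disjoint. Our starting point is the following theorem.

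\begin{thm*}[Erd\H os, Ko and Rado \cite{EKR}]
For $n\ge 2k>0$, an intersecting family in ${[n]\choose k}$ has at most ${n-1\choose k-1}$ members.
\end{thm*}

The version in which any two sets share at least $l$ elements was studied by Frankl \cite{F1} and Wilson \cite{W}, and was solved completely by Ahlswede and Khachatrian \cite{AK}. The size of an intersection is the scalar product of two $\{0,1\}$-vectors, so the same questions can be asked for $\{0,\pm1\}$-vectors. Such vectors are useful in discrete geometry \cite{Rai}. Their systematic study was begun by Frankl and Kupavskii \cite{FK1,FK2,FK3,FK4}; see also Cherkashin and Kiselev \cite{CK} for the problem with one forbidden scalar product.

Let $\V(n,s,t)$ consist of the vectors in $\{0,\pm1\}^n$ with exactly $s$ coordinates $+1$ and exactly $t$ coordinates $-1$. For $s\ge t\ge1$ put
$$g(n,s,t):=\max\big\{|\V|:\ \V\subset\V(n,s,t),\ \langle\bv,\bw\rangle>-2t\text{ for all }\bv,\bw\in\V\big\}.$$
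If $n<2s$, then the condition is void, so we assume $n\ge 2s$. The case $s=t$ is trivial. The following was known for $s>t$.

\begin{thrm}[Frankl, Kupavskii \cite{FK1,FK3,FK4}]\label{thmA}
Let $s>t\ge1$ and $k=s+t$. We have $g(n,s,t)={n-1\choose k-1}{k-1\choose t}$ if $2s\le n\le 3s-t$, and also if $t=1$ and $2s\le n\le s^2$. The recurrence
\begin{equation}\label{eqrec}
g(n+1,s,t)=g(n,s,t)+{n\choose k-1}{k-1\choose t-1}
\end{equation}
holds if $t=1$ and $n\ge s^2$, if $s>t+1$ and $n\ge 5s^2$, and if $s=t+1$ and $n\ge 2s^3$.
\end{thrm}

For $t\ge2$ this leaves a gap in the range of $n$. Beyond the gap it determines $g(n,s,t)$ only up to an unknown additive constant depending on $s$ and $t$. It is suggested in \cite{FK4} that \eqref{eqrec} should hold from $n=(s+t-1)(s+t)/t$ on.

This paper has two results. We determine $g(n,s,t)$ for all values of the parameters. We then strengthen the main theorem of \cite{FK2}, on vectors with a given number of nonzero coordinates, by making it explicit in all cases and by lowering the bound on $n$ from exponential to quadratic. Both results are stated in Section~\ref{secres}. The only theorem that the proofs use as a black box is that of Erd\H os, Ko and Rado.

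\section{Families of $\{0,\pm1\}$-vectors}

Let $\LL_k$ be the set of vectors in $\{0,\pm1\}^n$ with exactly $k$ nonzero coordinates, and put
$$F(n,k,l):=\max\big\{|\V|:\ \V\subset\LL_k,\ \langle\bv,\bw\rangle\ge l\text{ for all }\bv,\bw\in\V\big\}.$$
As $F(n,k,k)=1$ and $F(n,k,-k)=|\LL_k|$, only $|l|<k$ is of interest. We need the function from the theorems of Katona \cite{K} and Kleitman \cite{Kl}:
$$f(k,2r):=\sum_{i=0}^r{k\choose i},\qquad f(k,2r+1):=f(k,2r)+{k-1\choose r}.$$

\begin{thrm}[Frankl, Kupavskii \cite{FK2}]\label{thmB}
For $0\le l<k$ and $n\ge n_0(k)$ we have
\begin{align}
F(n,k,l)&={n-l\choose k-l},\label{eq1}\\
F(n,k,-l)&=f(k,l){n\choose k}&&\text{for even }l,\label{eq2}\\
F(n,k,-l)&=g\Big(n,k-\frac{l+1}2,\frac{l+1}2\Big)+f(k,l-1){n\choose k}&&\text{for odd }l.\label{eq3}
\end{align}
\end{thrm}

The proof in \cite{FK2} needs $n$ to be exponential in $k$. For example, \eqref{eq2} is obtained there for $n>4^kk^2$.

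\subsection{Simple lower bounds}

We first record some values of $n$ for which these formulas fail. Part (i) is classical, cf.\ \cite{F1}.

\begin{prop}\label{proplow}
Let $0\le l<k\le n$.\\
(i) If $l\ge1$ and $k<n<(l+1)(k-l+1)$, then \eqref{eq1} is false.\\
(ii) If $n\le l+(k-l-1)^{3/2}$, then \eqref{eq1} is false.\\
(iii) If $l=2r$ and $n^2\le (k-r-2)^3/(r+1)$, then \eqref{eq2} is false.
\end{prop}

\begin{proof}
(i) Take the $\{0,1\}$-vectors in $\LL_k$ with at least $l+1$ ones among the first $l+2$ coordinates. Their number exceeds ${n-l\choose k-l}$ by $l{n-l-2\choose k-l-1}-{n-l-2\choose k-l}>0$.

(ii) Take the vectors that begin with $l+2$ ones and have at most one $-1$. Their number is
$$(k-l-1){n-l-2\choose k-l-2}>\frac{(k-l-1)^3}{(n-l)^2}{n-l\choose k-l}.$$

(iii) Take the vectors that begin with two ones and have at most $r+1$ coordinates $-1$. Their number is larger than
$$\sum_{i=0}^r{n-2\choose k-2}{k-2\choose i+1}={n\choose k}\sum_{i=0}^r{k\choose i}\frac{(k-i)(k-i-1)(k-i-2)}{(i+1)n(n-1)}\ge f(k,l){n\choose k}.\qedhere$$
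\end{proof}

\subsection{Results}\label{secres}

\begin{thm}\label{thm1}
Let $s\ge t\ge1$, $k=s+t$ and $m=\big\lfloor s(k-1)/t\big\rfloor+1$. Then
\begin{align*}
g(n,s,t)&={n-1\choose k-1}{k-1\choose t}&&\text{for }2s\le n\le m,\\
g(n,s,t)&={m-1\choose k-1}{k-1\choose t}+\bigg[{n\choose k}-{m\choose k}\bigg]{k-1\choose t-1}&&\text{for }n\ge m.
\end{align*}
\end{thm}

It follows that, for $n\ge 2s$, the recurrence \eqref{eqrec} holds if and only if $n\ge s(s+t-1)/t$. In particular, it holds in the whole range proposed in \cite{FK4}.

\begin{thm}\label{thm2}
Let $0\le l<k$.
\begin{enumerate}
\item Formula \eqref{eq1} holds for $\ n\ge 2k+2(k-l)\big(l+2+\sqrt{k-l}\,\big)$.
\item For even $l$, formula \eqref{eq2} holds for $\ n\ge\dfrac{10k^2}{k-l}\Big(\dfrac k{l+1}\Big)^{1/2}$.
\item For odd $l$, formula \eqref{eq3} holds for $\ n\ge\dfrac{10k^2}{k-l}\Big(\dfrac k{l+1}\Big)^{2/3}$.
\end{enumerate}
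\end{thm}

Since $(k-l)(l+1)\ge k$ and $(k-l)(l+2)\le (k+2)^2/4$, all three bounds are at most $10k^2$. Substituting Theorem~\ref{thm1} into \eqref{eq3}, we get the following.

\begin{cor}\label{cor}
Theorem~\ref{thmB} holds with $n_0(k)=10k^2$. For $n\ge10k^2$, odd $l=2t-1<k$ and $m=\lfloor (k-t)(k-1)/t\rfloor+1$ we have
$$F(n,k,-l)=f(k,l){n\choose k}+{m-1\choose k-1}{k-1\choose t}-{m\choose k}{k-1\choose t-1}.$$
\end{cor}

\textbf{Remark.} Proposition~\ref{proplow}(i) with $l=\lfloor k/2\rfloor$ shows that $n_0(k)>k^2/4$ is necessary for $k\ge2$. So the least possible $n_0(k)$ has order $k^2$. The same proposition shows that, up to an absolute constant factor, the bound in part 1 of Theorem~\ref{thm2} is best possible for every $l$, and the bound in part 2 is best possible for $l\le k/2$. We do not claim this for the remaining cases, and we do not determine $F(n,k,l)$ below these bounds.

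\section{Shifting for vectors}

For a vector $\bv$ put $P(\bv)=\{x:v_x=1\}$ and $N(\bv)=\{x:v_x=-1\}$. We call $\bu$ and $\bv$ \textit{opposite} if
$$P(\bu)\cap P(\bv)=\emptyset,\qquad N(\bu)\subset P(\bv),\qquad N(\bv)\subset P(\bu).$$
This is equivalent to $\langle\bu,\bv\rangle=-|N(\bu)|-|N(\bv)|$.

For $s\ge1$, $t\ge0$ and $i\in\{0,1\}$, let $G_i(n,s,t)$ be the graph on $\V(n,s,t)$ in which $\bu$ and $\bv$ are adjacent if
$$P(\bu)\cap P(\bv)=\emptyset,\qquad |N(\bu)\setminus P(\bv)|\le i,\qquad |N(\bv)\setminus P(\bu)|\le i.$$
Permutations of the coordinates make these graphs vertex-transitive. The independence number of $G_0(n,s,t)$ is $g(n,s,t)$. The denser graph $G_1$ is needed for the induction.

A family is \textit{shifted} if it is closed under exchanging two coordinates $v_x<v_y$ with $x<y$. It is \textit{fully shifted} if it is also closed under replacing a $-1$ by $+1$. Except for the case of $G_1$, the next lemma is known \cite{FK1,FK2,Kl}.

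\begin{lem}\label{lemshift}
Among the largest independent sets of $G_i(n,s,t)$ there is a shifted one. Among the largest families in $\LL_k$ with all scalar products at least $\lambda$, where $\lambda\le k$, there is a fully shifted one.
\end{lem}

\begin{proof}
In the second case join two vectors if their scalar product is less than $\lambda$. Let $\pi$ be the exchange of the coordinates $x<y$ or, in the second case only, the change of sign of the coordinate $x$. It is an automorphism of the graph. Call $\bv$ \textit{upper} if $v_x>v_y$ or $v_x=1$, respectively.

If $\bu,\bw$ are upper and adjacent, then $\bu$ and $\pi\bw$ are adjacent. For a change of sign this is clear. For an exchange, note that each of $\langle\bu,\bw\rangle$, $|P(\bu)\cap P(\bw)|$, $|N(\bu)\setminus P(\bw)|$, $|N(\bw)\setminus P(\bu)|$ has the form $\sum_z\phi(u_z)\psi(w_z)$, with $\phi,\psi$ both non-decreasing or both non-increasing. Such a sum does not increase when $\bw$ is replaced by $\pi\bw$.

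Given an independent set $\ff$, replace $\bv\in\ff$ by $\pi\bv$ whenever $\pi\bv$ is upper and not in $\ff$. Suppose that the new family contains adjacent vectors $\bu,\bw$. We may assume that $\bu\notin\ff$, so $\bu$ is upper and $\pi\bu\in\ff$. Then $\pi\bw\notin\ff$, and hence $\bw$ is upper and lies in $\ff$. By the previous paragraph $\pi\bu$ and $\bw$ are adjacent, a contradiction.

A nontrivial step of this kind either decreases the total number of $-1$'s, or keeps it and decreases $\sum_{\bv\in\ff}\sum_x xv_x$. So the process ends with a family of the required form.
\end{proof}

We will repeatedly use the following consequence of counting edges.
\begin{itemize}
\item[$(*)$] If a bipartite graph with parts $B,B'$ has an edge and is regular on each part, then every $Z\subset B$ has at least $|Z||B'|/|B|$ neighbours.
\end{itemize}

\section{Proof of Theorem \ref{thm1}}

The lower bound comes from the constructions in \cite{FK1,FK4}. For $n\le m$ take all vectors with $v_1=1$. To pass from $n$ to $n+1$ for $n\ge m$, append a zero to each vector of the family and add all vectors with last coordinate $-1$. There are ${n\choose k-1}{k-1\choose t-1}$ of these, and no opposite pair is created. Summing over $n$ gives the stated value.

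We turn to the upper bound. If $s=t$, then $G_0(n,s,t)$ is a perfect matching and $m=2s$, and the formula gives half of the vertices, as it should. From now on $s>t$.

The \textit{density} of a subfamily of $\V(n,s,t)$ is its size divided by $|\V(n,s,t)|$. Let $\alpha_i(n,s,t)$ be the largest density of an independent set in $G_i(n,s,t)$. For $\ff\subset\V(n,s,t)$ let
$$\ff_+\subset\V(n-1,s-1,t),\qquad \ff_0\subset\V(n-1,s,t),\qquad \ff_-\subset\V(n-1,s,t-1)$$
be obtained from the vectors of $\ff$ ending in $+1$, $0$, $-1$, respectively, by deleting the last coordinate. If $\varphi_+,\varphi_0,\varphi_-$ are their densities and $\varphi$ is the density of $\ff$, then
\begin{equation}\label{eqdens}
n\varphi=s\varphi_++t\varphi_-+(n-s-t)\varphi_0.
\end{equation}

To compare $\varphi_+$ and $\varphi_-$ we fix one more coordinate and average over it, as was done for $t=1$ in \cite{FK1}. In place of the cross-intersection inequalities of that paper we use a lemma of Zhang \cite[Proposition 2.3]{Z}, which turns the induction hypothesis into a bound on neighbourhoods. Bounds of this type play a similar role in T\'oth's work on graph powers \cite{T}.

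\begin{lem}[Zhang]\label{lemzh}
Let $G$ be a vertex-transitive graph with independence number at most $\alpha|V(G)|$. Then every independent set $X$ has at least $(1/\alpha-1)|X|$ neighbours.
\end{lem}

\begin{proof}
Let $Z$ be the set of neighbours of $X$, and let $J$ be a largest independent set. The set $X\cup(J\setminus(X\cup Z))$ is independent, so $|X|\le|J\cap(X\cup Z)|$. Averaging over the images of $J$ under automorphisms gives $|X|\le\alpha(|X|+|Z|)$.
\end{proof}

\begin{cla}\label{clalink}
Let $s\ge2$, $t\ge1$, and let $\ff$ be a shifted independent set in $G_i(n,s,t)$. If $\alpha_i(n-2,s-1,t-1)\le\alpha$, then $\varphi_-+(1/\alpha-1)\varphi_+\le1$.
\end{cla}

\begin{proof}
For $y\in[n-1]$ let $X_y$ and $Y_y$ consist of the vectors of $\ff$ with $(v_y,v_n)=(-1,1)$ and $(v_y,v_n)=(1,-1)$, respectively, with these two coordinates deleted. Both lie in $\V(n-2,s-1,t-1)$. An edge of $G_i(n-2,s-1,t-1)$ between $X_y$ and $Y_y$ would give an edge inside $\ff$, so there is none. Since $\ff$ is shifted, $X_y\subset Y_y$. Hence $X_y$ is independent and its neighbours lie outside $Y_y$. By Lemma~\ref{lemzh}, the density of $Y_y$ plus $1/\alpha-1$ times the density of $X_y$ is at most $1$. The averages of these two densities over $y$ are $\varphi_-$ and $\varphi_+$.
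\end{proof}

\begin{cla}\label{claplus}
Let $n\ge2s\ge4$, and let $\ff$ be a shifted independent set in $G_0(n,s,t)$. Then $\ff_+$ is independent in $G_1(n-1,s-1,t)$.
\end{cla}

\begin{proof}
Suppose that $\bu,\bw\in\ff_+$ are adjacent. The set $Z=[n-1]\setminus(P(\bu)\cup P(\bw))$ has $n-2s+1\ge1$ elements, and each of $\bu,\bw$ has at most one $-1$ in $Z$. By shiftedness we may move these $-1$'s to the position $y=\max Z$. Then
$$N(\bu)\subset P(\bw)\cup\{y\},\qquad N(\bw)\subset P(\bu)\cup\{y\}.$$
Exchange the coordinates $y$ and $n$ in $(\bw,1)$. The resulting vector $\bw'$ lies in $\ff$, and
$$P(\bw')=P(\bw)\cup\{y\},\qquad N(\bw')\subset P(\bu)\cup\{n\}.$$
Thus $\bw'$ is opposite to $(\bu,1)\in\ff$, a contradiction.
\end{proof}

\subsubsection*{The case $2s\le n\le m$}

Call a triple $(n,s,t)$ \textit{small} if $s>t\ge0$, $n\ge2s$ and
\begin{equation}\label{eqsmall}
t(n-2s)\le(s-t)(s-1).
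\end{equation}
For $t\ge1$ the condition \eqref{eqsmall} is equivalent to $n\le m$. With $d=s-t$ and $z=n-2s$ it reads $t(z-d)\le d(d-1)$. Consequently, if $(n,s,t)$ is small, then so are $(n-1,s,t)$, provided $n>2s$, and $(n-2,s-1,t-1)$, provided $t\ge1$. Part (a) below is the first line of Theorem~\ref{thm1}.

\begin{lem}\label{lemsmall}
If $(n,s,t)$ is small, then
$$\text{(a)}\ \ \alpha_0(n,s,t)\le\frac sn,\qquad\qquad\text{(b)}\ \ \alpha_1(n+1,s,t+1)\le\frac s{n+1}.$$
\end{lem}

\begin{proof}
If $t=0$, then in both graphs adjacency just means that the sets $P(\cdot)$ are disjoint, and the Erd\H os--Ko--Rado theorem applies. Let $t\ge1$, so that $s\ge2$. We use induction on $n$. Applied to $(n-2,s-1,t-1)$, the hypothesis gives
\begin{equation}\label{eqih}
\alpha_0(n-2,s-1,t-1)\le\frac{s-1}{n-2},\qquad \alpha_1(n-1,s-1,t)\le\frac{s-1}{n-1}.
\end{equation}

(a) For $n=2s$ the graph is regular of positive degree, so $\alpha_0\le1/2$. Let $n>2s$, and let $\ff$ be a shifted independent set in $G_0(n,s,t)$. By induction $\varphi_0\le s/(n-1)$. Claims~\ref{clalink} and~\ref{claplus} together with \eqref{eqih} give
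$$\varphi_-\le1-\frac{n-s-1}{s-1}\,\varphi_+,\qquad \varphi_+\le\frac{s-1}{n-1}.$$
Therefore
$$s\varphi_++t\varphi_-\le t+\Big(s-\frac{t(n-s-1)}{s-1}\Big)\varphi_+\le\frac{s(s+t-1)}{n-1},$$
because the coefficient of $\varphi_+$ in the middle is non-negative by \eqref{eqsmall}. Now \eqref{eqdens} gives $n\varphi\le s$.

(b) Let $\ff$ be a shifted independent set in $G_1(n+1,s,t+1)$. Appending $-1$ to two opposite vectors produces an edge of $G_1$. So $\ff_-$ is independent in $G_0(n,s,t)$, and $\varphi_-\le s/n$ by (a).

By shiftedness, replacing any $-1$ by $0$ in a vector of $\ff_0$ gives a vector of $\ff_-$. Hence $\varphi_0\le\varphi_-$ by $(*)$. Next, Claim~\ref{clalink} and the second inequality in \eqref{eqih} give $\varphi_+\le\frac{s-1}{n-s}(1-\varphi_-)$. Thus
$$(n+1)\varphi=s\varphi_++(t+1)\varphi_-+(n-s-t)\varphi_0\le\frac{s(s-1)}{n-s}(1-\varphi_-)+(n+1-s)\varphi_-.$$
Since $n\ge2s$, the right-hand side increases with $\varphi_-$. At $\varphi_-=s/n$ it equals $s$.
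\end{proof}

\subsubsection*{The case $n>m$}

For $s>t\ge1$ and $d=s-t$ put
$$\mu=\mu(s,t):=\frac{s(s+t-1)}t=2t+3d-1+\frac{d(d-1)}t,$$
and put $\mu(s,0)=\infty$. Note that $m=\lfloor\mu\rfloor+1\ge2s$. We prove the second line of Theorem~\ref{thm1} by induction on $t$, together with the inequality
\begin{equation}\label{eqratio}
\alpha_0(n,s,t)\le\frac s{\min\{n,\mu+1\}}\qquad\text{for all }n\ge2s.
\end{equation}
For $t=0$, and for $n\le m$, this inequality is Lemma~\ref{lemsmall}(a).

Let $t\ge1$ and $n>m$. We have $n-2>\mu-1$, and the second expression for $\mu$ shows that $\mu(s-1,t-1)+1\ge\mu-1$. By \eqref{eqratio} for $t-1$,
$$\alpha_0(n-2,s-1,t-1)\le\frac{s-1}{\mu-1}=\frac t{s+t}.$$
Claim~\ref{clalink} now gives $s\varphi_++t\varphi_-\le t$ for every shifted independent set in $G_0(n,s,t)$. By \eqref{eqdens},
\begin{equation}\label{eqstep}
n\,\alpha_0(n,s,t)\le t+(n-s-t)\,\alpha_0(n-1,s,t).
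\end{equation}
Multiplying by $|\V(n,s,t)|/n$, we get $g(n,s,t)\le{n-1\choose k-1}{k-1\choose t-1}+g(n-1,s,t)$. This matches the construction.

It remains to check \eqref{eqratio} for $n>m$. We have $t(\mu+1)\le t(m+1)\le sm$. So \eqref{eqstep} and $\alpha_0(m,s,t)\le s/m$ give
$$(m+1)\,\alpha_0(m+1,s,t)\le s+\frac tm(m-\mu)\le s+\frac s{\mu+1}(m-\mu)=\frac{s(m+1)}{\mu+1}.$$
For larger $n$, \eqref{eqstep} bounds $\alpha_0(n,s,t)$ by a convex combination of $\alpha_0(n-1,s,t)$ and $t/(s+t)$. As $t/(s+t)\le s/(\mu+1)$, the bound persists. Theorem~\ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}}

We show that the vectors of a fully shifted family that lie outside the expected extremal family exclude at least as many vectors inside it. To find the excluded vectors we reflect an initial and a final segment. The use of initial segments goes back to Frankl's random walk method \cite{F1}. Negating a final segment and applying $(*)$ to the rest is an idea from \cite{FK4}, and Claim~\ref{claself} is a quantitative form of a lemma from that paper.

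Take $\bv\in\LL_k$ and let $a=|N(\bv)|$. Let $-\sigma$ be the smallest sum of a final segment of $\bv$, where the empty segment is allowed. The \textit{tail} of $\bv$ is the shortest final segment with sum $-\sigma$, and the rest of $\bv$ is its \textit{body}.

The \textit{height} of an initial segment $[x]$ is $2|P(\bv)\cap[x]|-x$. Let $e\ge0$ be the largest height of an initial segment of the body. The \textit{head} of $\bv$ is the shortest initial segment of height $e$, and the rest of the body is the \textit{middle}.

Put $j=a-\sigma\ge0$. We call $(j,\sigma,e)$ the \textit{type} of $\bv$.

\begin{cla}\label{claself}
Let $\V\subset\LL_k$ be fully shifted, with all scalar products at least $\lambda$. If $\bv\in\V$ has type $(j,\sigma,e)$, then $e\ge\lambda+2j+\sigma$.
\end{cla}

\begin{proof}
Every nonempty initial segment of the tail has negative sum. So the $+1$'s of the tail can be matched with distinct $-1$'s of the tail that precede them. This leaves $\sigma$ unmatched $-1$'s.

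Scan the body from left to right. Match each $+1$ with the nearest earlier unmatched $-1$ if there is one, and otherwise with an earlier unmatched $0$ if there is one. If some $-1$ stayed unmatched, then the final segment of the body starting at it would have negative sum, contrary to the choice of $\sigma$. If $x$ is the position of the last unmatched $+1$, then all $0$'s and $-1$'s in $[x]$ are matched within $[x]$. So the number of unmatched $+1$'s equals the height of $[x]$, which is at most $e$.

Exchange the entries in each matched pair, and change the unmatched $-1$'s of the tail to $+1$. This gives a vector $\bw\in\V$ with $\lambda\le\langle\bv,\bw\rangle\le-2j-\sigma+e$.
\end{proof}

\begin{cla}\label{clarefl}
Let $\X\subset\LL_k$ consist of vectors of type $(j,\sigma,e)$. Then there are at least $|\X|$ vectors $\bu\in\V(n,k-j-e,j)$ with the following property: for some $\bv\in\X$, the vectors $\bu,\bv$ are opposite and $[e]\subset P(\bu)\cup P(\bv)$.
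\end{cla}

\begin{proof}
To $\bv\in\X$ assign the following data: its tail, the length $x$ of its head, the set $Q=P(\bv)\cap[x]$, and the number $q=|N(\bv)\cap[x]|$. The data determine the set $\V(n',p',q')$ that contains the middle. We have $p'\ge q'$ by the choice of $\sigma$, and $n'\ge2p'$ by the choice of $e$. So each vector of $\V(n',p',q')$ is opposite to some vector of the same set.

For given data, define two sets $B$ and $B'$ of vectors. In both, the coordinates in the place of the middle form an arbitrary element of $\V(n',p',q')$, and there are exactly $q$ coordinates $-1$ in $[x]$.
\begin{itemize}
\item The vectors of $B$ end with the given tail, and their $+1$'s in $[x]$ form the set $Q$.
\item The vectors of $B'$ end with the negated tail, and their $+1$'s in $[x]$ form the set $[x]\setminus Q$.
\end{itemize}
Then $B'\subset\V(n,k-j-e,j)$. Since $|Q|=x-|Q|+e$, we have $|B'|/|B|={|Q|\choose q}/{x-|Q|\choose q}\ge1$. A vector of $B$ and a vector of $B'$ are opposite exactly when their middle parts are. By $(*)$, at least as many vectors of $B'$ are opposite to a vector of $\X$ with these data as there are vectors of $\X$ with these data. They have the required property, because $x\ge e$.

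Finally, the data can be recovered from any $\bu\in B'$. Indeed, the negated tail is the shortest final segment of $\bu$ with sum $\sigma$, and $[x]$ is the shortest initial segment of $\bu$ of height $-e$. So different data give disjoint sets $B'$.
\end{proof}

\subsubsection*{Part 1 of Theorem \ref{thm2}}

Let $\mathcal S$ consist of the $\{0,1\}$-vectors in $\LL_k$ that begin with $l$ ones. This family gives the lower bound.

Let $\V\subset\LL_k$ be fully shifted, with all scalar products at least $l$. Put $\E=\V\setminus\mathcal S$ and $\M=\mathcal S\setminus\V$. We have to show that $|\E|\le|\M|$. Write $D=k-l$ and $\theta=D/(n-2k)$. The assumption on $n$ says that
\begin{equation}\label{eqth1}
\theta\big(l+2+\sqrt D\big)\le\frac12,\qquad\text{and in particular}\qquad\theta\le\frac16.
\end{equation}

For $p\le D$ let $\mathcal T_p$ be the family of $p$-sets $T\subset[n]\setminus[l]$ such that $T\cap P(\bv)=\emptyset$ and $N(\bv)\setminus[l]\subset T$ for some $\bv\in\E$. If $T\in\mathcal T_D$, then the characteristic vector of $[l]\cup T$ has scalar product less than $l$ with the corresponding $\bv$, because $\bv\notin\mathcal S$. Hence $|\mathcal T_D|\le|\M|$. For $p<D$, a set in $\mathcal T_p$ extends to at least $n-2k$ sets in $\mathcal T_{p+1}$, and each of those arises at most $D$ times. Therefore
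\begin{equation}\label{eqT}
|\mathcal T_p|\le\theta^{D-p}|\M|.
\end{equation}

Let $\X$ be the set of vectors of type $(j,\sigma,e)$ in $\E$. By Claim~\ref{claself} we may assume that $e\ge l+2j+\sigma$. Consider a vector $\bu$ provided by Claim~\ref{clarefl}, and put $i=|P(\bu)\cap[l]|$. Then $P(\bu)\setminus[l]\in\mathcal T_{k-j-e-i}$. By \eqref{eqT}, the number of such $\bu$ with a given $i$ is at most
$${l\choose i}{n\choose j}\theta^{\,i+j+e-l}|\M|.$$
If $j=\sigma=0$, then the corresponding $\bv$ is a $\{0,1\}$-vector outside $\mathcal S$, and $[l]\subset P(\bu)\cup P(\bv)$ forces $i\ge1$. Summing first over $e$, we obtain
$$|\E|\le\frac{|\M|}{1-\theta}\sum_{(i,j,\sigma)\ne(0,0,0)}{l\choose i}{n\choose j}\theta^{\,i+3j+\sigma}\le(A-1)|\M|,\quad\text{where }A=\frac{(1+\theta)^l(1+\theta^3)^n}{(1-\theta)^2}.$$
By \eqref{eqth1} we have $n\theta^3=D\theta^2(1+2\theta)+2l\theta^3\le\frac23\theta\sqrt D+\frac1{18}l\theta$. Thus
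$$\ln A\le l\theta+n\theta^3+\frac{2\theta}{1-\theta}\le\frac65\,\theta\big(l+2+\sqrt D\big)\le\frac35<\ln2,$$
and so $|\E|\le|\M|$.

\subsubsection*{Parts 2, 3 of Theorem \ref{thm2}}

Write $l=2r+\varepsilon$ with $\varepsilon\in\{0,1\}$. The lower bound is as in \cite{FK2}. Take all vectors with at most $r$ coordinates $-1$. If $l$ is odd, add a largest family without opposite pairs in $\V(n,k-r-1,r+1)$. For $l=k-1$ this is half of $\LL_k$, which is optimal since $\bv$ and $-\bv$ exclude each other. So we assume that $l\le k-2$.

Let $\V\subset\LL_k$ be fully shifted, with all scalar products at least $-l$. For $0\le b\le r$ put $\M_b=\V(n,k-b,b)\setminus\V$. Let $\E$ consist of the vectors of $\V$ with at least $l+1-r$ coordinates $-1$. For odd $l$, at most $g(n,k-r-1,r+1)$ vectors of $\V$ have exactly $r+1$ coordinates $-1$. Hence in both cases it suffices to prove that
\begin{equation}\label{eqgoal}
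|\E|\le\sum_{b=0}^r|\M_b|.
\end{equation}
Put
$$\theta=\frac k{n-2k},\qquad\kappa=\frac{n\theta}{r+1},\qquad\rho=\frac r{r+k-l-1}.$$

For $\X\subset\V(n,k-a,a)\cap\V$, let $\Gamma_{p,q}(\X)$ be the set of vectors in $\V(n,p,q)$ that are opposite to some vector of $\X$. Then
\begin{align}
\Gamma_{k-b,b}(\X)&\subset\M_b&&\text{if }b\le r\text{ and }a+b>l,\label{eqG0}\\
|\Gamma_{p,q}(\X)|&\le\theta\,|\Gamma_{p+1,q}(\X)|&&\text{if }p+q<k,\label{eqG1}\\
|\Gamma_{p,q}(\X)|&\le\frac nq\,|\Gamma_{p,q-1}(\X)|&&\text{if }q\ge1.\label{eqG2}
\end{align}
The inclusion \eqref{eqG0} is clear. For \eqref{eqG1}, let $\bu$ be opposite to $\bv\in\X$, and put a new $+1$ into $\bu$ at a position where both vectors vanish. There are at least $n-2k$ choices, and each result arises at most $k$ times. For \eqref{eqG2}, replace a $-1$ of $\bu$ by $0$. There are $q$ choices, and each result arises at most $n$ times.

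We first treat the vectors of $\E$ with $2j+\sigma\le l$. As in Katona's theorem \cite{K}, those with $a$ coordinates $-1$ are compared with vectors having $l+1-a$ coordinates $-1$.

\begin{cla}\label{cladeep}
Let $l+1-r\le a\le l$ and $b=l+1-a$. Let $\X$ consist of the vectors of $\V$ with $a$ coordinates $-1$ and $2j+\sigma\le l$. Then $|\X|\le\frac\rho{1-\theta}|\M_b|$.
\end{cla}

\begin{proof}
Put $\tau=2a-l\ge1$. Every $\bv\in\X$ has $\sigma\ge\tau$. Let $\mathbf z$ be the shortest final segment of $\bv$ with sum $-\tau$. The rest of $\bv$ lies in a set $\V(n',p',q')$ determined by $\mathbf z$, where $p'-q'=k-l$ and $q'\le a-\tau=b-1$. Put $p''=\min\{p'-1,\,n'-p'\}$ and $c=p'-1-p''\ge0$, and define
$$B=\{(\mathbf y,\mathbf z):\mathbf y\in\V(n',p',q')\},\qquad B'=\{(\mathbf y,-\mathbf z):\mathbf y\in\V(n',p'',q'+1)\}.$$
Then $B'\subset\V(n,k-b-c,b)$. Since $q'+1\le p'$ and $q'\le p''\le n'-p'$, there are opposite pairs between $B$ and $B'$. By symmetry they form a graph that is regular on each part.

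If $c=0$, then $|B|/|B'|=(q'+1)/p'$. If $c>0$, then $p''=n'-p'<p'-1$ and
$$\frac{|B|}{|B'|}={n'-p'\choose q'}\Big/{p'\choose q'+1}\le{p'-1\choose q'}\Big/{p'\choose q'+1}=\frac{q'+1}{p'}.$$
As $q'+1\le b\le r$, in both cases $|B|/|B'|\le(q'+1)/(q'+k-l)\le\rho$.

The sets $B'$ for different $\mathbf z$ are disjoint, because $-\mathbf z$ is the shortest final segment with sum $\tau$ of each vector in $B'$. By $(*)$, \eqref{eqG1} and \eqref{eqG0}, the number of vectors of $\X$ with a given $c$ is at most $\rho|\Gamma_{k-b-c,b}(\X)|\le\rho\theta^c|\M_b|$. It remains to sum over $c\ge0$.
\end{proof}

Now let $\X$ be the set of vectors of $\E$ of type $(j,\sigma,e)$, where $h:=2j+\sigma-l\ge1$. By Claim~\ref{claself} we may assume that $e\ge h$. By Claim~\ref{clarefl} we have $|\X|\le|\Gamma_{k-j-e,j}(\X)|$.

Suppose that $j\le r$. Since $a+j=l+h>l$, \eqref{eqG1} and \eqref{eqG0} give $|\X|\le\theta^e|\M_j|$. For a fixed $j$, the sum over $h\ge1$ and $e\ge h$ is at most $\frac\theta{(1-\theta)^2}|\M_j|$.

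Suppose that $j=r+i$ with $i\ge1$. Apply \eqref{eqG2} $i$ times and then \eqref{eqG1} $e+i$ times. Since $a+r>l$ by the definition of $\E$, we get
$$|\X|\le\Big(\frac n{r+1}\Big)^i\theta^{e+i}|\M_r|=\kappa^i\theta^e|\M_r|.$$
Here $e\ge h=2i+\sigma-\varepsilon$. If $\varepsilon=i=1$, then $\sigma\ge1$, because $j+\sigma=a\ge r+2$. So the sum over $i,\sigma,e$ is at most $\frac R{(1-\theta)^2}|\M_r|$, where
$$R=\kappa\theta^2+\sum_{i\ge2}\kappa^i\theta^{2i-\varepsilon}.$$

Each $\M_b$ is used in Claim~\ref{cladeep} for at most one value of $a$. Adding the three contributions, we see that \eqref{eqgoal} holds if $\rho(1-\theta)+\theta+R\le(1-\theta)^2$. For this it is enough that
\begin{equation}\label{eqfinal}
3\theta+R\le1-\rho.
\end{equation}

Put $\xi=(k-l)/k$ and $\eta=(l+1)/k$, so that $\xi,\eta\le1$. Let $\gamma=1/2$ for even $l$ and $\gamma=2/3$ for odd $l$. The assumption $n\ge10k/(\xi\eta^\gamma)$ gives $\theta\le\xi\eta^\gamma/8$. Moreover, $n\theta=k(1+2\theta)\le5k/4$ and $r+1\ge(l+1)/2$, so $\kappa\le5/(2\eta)$. Therefore $\kappa\theta^2\le5\xi/128$, and for odd $l$ also $\kappa^2\theta^3\le25\xi/2048$. It follows that
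$$R\le\frac{\kappa\theta^2+\varepsilon\kappa^2\theta^3}{1-\kappa\theta^2}<\frac\xi8,\qquad\text{and hence}\qquad3\theta+R<\frac\xi2.$$
On the other hand, $k-l\ge2$ gives
$$1-\rho=\frac{k-l-1}{r+k-l-1}\ge\frac{k-l-1}k\ge\frac\xi2.$$
This proves \eqref{eqfinal}, and with it Theorem~\ref{thm2}.

\end{document}
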